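# Weighted extremal metrics on blowups along submanifolds: existence and a sharp stability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact weighted extremal Kähler manifold. We prove that its blowup along any relatively balanced submanifold is weighted extremal, in classes that make the exceptional divisors small. The positive weights are arbitrary, the components of the centre may have any codimensions $\ge2$, and no invariance under a maximal torus is assumed. We also give a necessary and sufficient numerical criterion for centres that degenerate to a balanced centre in a smooth family, and for centres that move in a compact smooth family. In particular, we decide the problem at every torus-fixed point, for all weights.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n\geq 2$. Let a torus $T_0$ act by Hamiltonian isometries with moment map $m$, and let $v,w>0$ be smooth functions on $P=m(X)$. Our conventions are $dd^c=2i\partial\bar\partial$, $\Delta=d^*d$ and $\xi=J\nabla m^\xi$. Following Lahdili [La], for a basis $(\xi_a)$ of $\mathfrak t_0$ put
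$$\operatorname{Scal}_v(\omega)=v(m)\operatorname{Scal}(\omega)+2\Delta v(m)+\sum v_{ab}(m)\,g(\xi_a,\xi_b).$$
We assume throughout that $\omega$ is *$(v,w)$-extremal*, that is, $\xi_{\rm ext}=J\nabla(\operatorname{Scal}_v(\omega)/w(m))$ is a Killing field.

A *centre* is an ordered disjoint union $Z=Z_1\sqcup\dots\sqcup Z_N$ of compact connected $T_0$-invariant complex submanifolds of codimensions $k_j\ge2$. On $Y=\operatorname{Bl}_ZX$ we consider the classes
$$\alpha_s=[\omega]-2\pi\sum s_j[E_j],$$
omitting pullbacks from the notation. On $X\setminus Z$, an invariant Kähler form in $\alpha_s$ is $\omega_\varphi=\omega+dd^c\varphi$, where $\varphi$ has logarithmic poles along $Z$. We give it the moment map $m_\varphi=m+d^c\varphi$, which takes values in $P$ (see §2).

### Previous results

- For $v=w=1$ and $Z$ finite, sufficient conditions for existence are due to Arezzo–Pacard [AP], Arezzo–Pacard–Singer [APS] and Székelyhidi [Sz1].
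- Hallam [Ha, Theorem 1.1] proved existence for arbitrary weights when $Z$ is a relatively stable point fixed by $\xi_{\rm ext}$.
- Seyyedali–Székelyhidi [SS] treated relatively balanced submanifolds for $v=w=1$ in codimension greater than two. They left codimension two open.
- Boucksom–Jonsson–Trusiani [BJT] treated all codimensions for log-concave $v$, and Jubert–Pan [JP] removed the need for log-concavity. This method requires $Z$ to be invariant under a *maximal* torus of the reduced automorphism group $\operatorname{Aut}_{\rm red}(X)$. In that case the problem is unobstructed.
- For *one point and $v=w=1$*, a necessary and sufficient condition is due to Székelyhidi [Sz2] (constant scalar curvature, $n\ge3$) and Dervan–Sektnan [DS].

In polarised classes there is also a general criterion, uniform K-stability over all equivariant test configurations [Tr, JP]. The criteria below are finite-dimensional and need no polarisation.

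### New results

Fix $a\in\mathbb R_{>0}^N$ and put $c_k=2(2\pi)^k/(k-2)!$. A statement holds *for small $s$* if, for some $\delta>0$, it holds whenever
$$c_{k_j}s_j^{k_j-1}=\tau a'_j,\qquad 0<\tau<\delta,\qquad |a'-a|<\delta .$$
We write $s\to0$ for $\tau\to0$, $a'\to a$.

Let $K_0$ be the identity component of the group of Hamiltonian isometries commuting with $T_0$. Define a $T_0$-invariant Killing potential $h_Z$ by requiring
$$\int_X h_Z\,h\,w(m)\,dV=\sum_j a_j\int_{Z_j}h\,v(m)\,dV$$
for all $T_0$-invariant Killing potentials $h$. Call $Z$ *relatively balanced* if $\xi_{\rm ext}$ and $J\nabla h_Z$ are tangent to $Z$. For one point this is Hallam's hypothesis.

**Theorem A.** *If $Z$ is relatively balanced, then $\alpha_s$ contains a $(v,w)$-extremal metric for small $s$.*

To go beyond balanced centres we let $Z$ vary. Let $T\subset K_0$ be a torus containing $T_0$, let $K$ be its centraliser in $K_0$, and put $G=K^{\mathbb C}$. From now on $m$ is a moment map for $T$ extending the given one.

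A *family of centres* consists of:

- a connected complex manifold $B$ with a holomorphic $G$-action, on which $T$ acts trivially;
- $G$-invariant closed complex submanifolds $\mathcal Z_j\subset X\times B$, submersive over $B$, whose fibres form centres $Z_b$.

We require the Kodaira–Spencer maps $T_bB\to H^0(Z_b,N_{Z_b})$ to be injective, and we put $Y_b=\operatorname{Bl}_{Z_b}X$. Examples are the $G$-orbit of a $T$-invariant centre and configuration spaces of $T$-fixed points.

Let $\bar{\mathfrak t}\subset\bar{\mathfrak k}$ be the spaces of Killing potentials of $\mathfrak t\subset\mathfrak k$, including the constants. For $\xi\in\mathfrak k$, let $h_\xi$ be the component of a potential of $\xi$ orthogonal to $\bar{\mathfrak t}$ in $L^2(w(m)dV)$. Then $B$ is Kähler with moment map (see §2)
$$\mu(b)(\xi)=\sum_ja_j\int_{Z_{b,j}}h_\xi\,v(m)\,dV .$$

If $\xi\in\mathfrak k$ fixes $b$, the *relative weighted Futaki invariant* of $(Y_b,\alpha_s)$ is
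$$F_s(b,\xi)=-\int_{Y_b}\tilde h\,\big(\operatorname{Scal}_v(\omega_\varphi)-(w\ell_s)(m_\varphi)\big)\,dV_\varphi .$$
Here $\omega_\varphi\in\alpha_s$ is invariant under $T$ and $\xi$, and $\tilde h$ is an $\omega_\varphi$-potential of $\xi$. The affine function $\ell_s$ on $\mathfrak t^*$ is the one for which the integral vanishes whenever $\tilde h$ is an affine function of $m_\varphi$.

Say that $T$ is *maximal for $Z$* if it is a maximal compact torus in the stabiliser of $Z$ in $\operatorname{Aut}_{\rm red}(X)$. For a given $Z$, such a $T$ exists after moving $Z$ by an automorphism commuting with $T_0$, by (F3) below.

For $b_0\in B$, let $H$ be the identity component of its stabiliser in $K$, and let $V\subset T_{b_0}B$ be the orthogonal complement of the tangent space to $Gb_0$. Linearising the $H$-action gives an equivariant holomorphic embedding $\iota$ of a ball of $V$ into $B$, with $\iota(0)=b_0$ and $d\iota_0$ the inclusion.

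**Theorem B.** *Suppose that $\xi_{\rm ext}\in\mathfrak t$ and $\mu(b_0)=0$. For small $s$ and small $x\in V$, with bounds independent of one another, consider the conditions:*

1. *the class $\alpha_s$ on $Y_{\iota(x)}$ contains a $(v,w)$-extremal metric;*
2. *$F_s(b_0,\xi)>0$ for every $\xi\in\mathfrak h\setminus\mathfrak t$ such that $\exp(-tJ\xi)x$ converges in $V$ as $t\to+\infty$.*

*Then (2) implies (1). If $T$ is maximal for $Z_{\iota(x)}$, they are equivalent.*

The map $(\gamma,x)\mapsto\gamma\iota(x)$ is a submersion at $(1,0)$. So Theorem B covers every $b$ whose orbit closure contains a zero of $\mu$, including strictly semistable $b$.

**Theorem C.** *Suppose that $B$ is compact and $T$ is maximal for $Z_b$. For small $s$, the class $\alpha_s$ on $Y_b$ contains a $(v,w)$-extremal metric if and only if*
$$F_s(b_\xi,\xi)>0\quad\text{for all }\xi\in\mathfrak k\setminus\mathfrak t,\qquad\text{where } b_\xi=\lim_{t\to+\infty}\exp(-tJ\xi)\,b.\tag{1.1}$$
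*This applies to every $T_0$-fixed point of $X$, with $B$ a component of $X^T$.*

Theorem C replaces Hallam's sufficient condition by a necessary and sufficient one. Theorem A extends Hallam's theorem to submanifolds and settles the codimension two case of [SS]. To my knowledge, Theorem B is new even for $v=w=1$ once the centre is not a single point. We do not treat singular degenerations of the centre, such as colliding points.

The gluing scheme and the contradiction argument for the linear estimate follow [AP, Sz1, SS]. The idea of identifying the obstruction with a Futaki invariant comes from [Sz2, DS]; see [ST, OS] for related wall-crossing results. There are two further ingredients. A norm on $du$, with a weight that is positive in codimension two, handles all codimensions at once. A Hilbert–Mumford criterion for maps that need not be moment maps (§6) makes higher-order expansions unnecessary.

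## 2. Preliminaries

We use the following known results. The first four hold on any compact Kähler manifold.

**(F1)** [La, Lemma 2] The integrals $\int f(m_\varphi)dV_\varphi$ and $\int\operatorname{Scal}_f(\omega_\varphi)dV_\varphi$ do not depend on the invariant Kähler form in a given class. Integration by parts gives $\int\ell(m)\operatorname{Scal}_v\,dV=\int\operatorname{Scal}_{\ell v}dV$ for affine $\ell$. Hence $\ell_s$ and $F_s$ are well defined.

**(F2)** [La, Lemma B.1] Suppose $\operatorname{Scal}_v(\omega)=W(m)$. The derivative at $0$ of $\varphi\mapsto\operatorname{Scal}_v(\omega_\varphi)-W(m_\varphi)$ on invariant functions is $-L$, where
$$L=2\mathcal D^*v(m)\mathcal D=v(m)\Delta^2+\text{lower-order terms},$$
and $\mathcal D$ is the $J$-anti-invariant part of the Hessian. On $X$, the $T$-invariant kernel of $L$ is $\bar{\mathfrak k}$.

**(F3)** [La, Corollary B.1] A $(v,w)$-extremal metric is invariant under a maximal torus of $\operatorname{Aut}_{\rm red}$ containing $T_0$. Such tori are conjugate in the identity component of the centraliser of $T_0$.

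**(F4)** [AJL] Suppose that $T$ is maximal in $\operatorname{Aut}_{\rm red}$ and that a class contains a $T$-invariant metric with $\operatorname{Scal}_v=(w\ell)(m)$, $\ell$ affine. Define the Mabuchi energy by
$$d\mathcal M(\dot\varphi)=-\int\dot\varphi\,\big(\operatorname{Scal}_v(\omega_\varphi)-(w\ell)(m_\varphi)\big)dV_\varphi.$$
Then $\mathcal M(\omega')\ge c\inf_{\gamma\in T^{\mathbb C}}\mathbf J(\gamma^*\omega')-C$ on $T$-invariant metrics, for some $c>0$. Here $\mathbf J$ and $\mathbf I=\int\varphi(\omega^n-\omega_\varphi^n)$ are Aubin's functionals, which are comparable.

**(F5)** [GRS] If $B$ is compact and $\overline{Gb}$ contains no zero of $\mu$, then $\mu(b_\xi)(\xi)<0$ for some $\xi\in\mathfrak k$.

**The moment image.** Let $\omega_\varphi\in\alpha_s$ be Kähler, $\xi\in\mathfrak t$ and $q\in X\setminus Z$. Along the trajectory of $-J\xi$ starting at $q$, the function $m^\xi_\varphi$ is nondecreasing. Thus
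$$\tfrac{d}{dt}\varphi=m_\varphi^\xi-m^\xi\ge m_\varphi^\xi(q)-\max_P\xi .$$
Since $\varphi$ is bounded above, the right side is nonpositive. Hence $m_\varphi(Y)\subset P$. For intermediate estimates we extend $v,w$ smoothly and positively beyond $P$.

An element $\gamma\in G$ induces a $T$-equivariant isomorphism $Y_b\cong Y_{\gamma b}$ preserving $\alpha_s$ and the normalisation of moment maps. So existence depends only on the orbit $Gb$.

**Fibre integrals.** Let a torus act fibrewise on a proper submersion, and let $\Theta$ be a closed invariant $2$-form with moment map $m_\Theta$. Then
$$d\big(f(m_\Theta)\Theta^l\big)=-\tfrac1{l+1}\sum f_a(m_\Theta)\,i_{\xi_a}\Theta^{l+1}.\tag{2.1}$$
The right side is a contraction with a vertical field, so its fibre integral vanishes. Hence the fibre integral of $f(m_\Theta)\Theta^l$ is closed.

In particular, with $d_j=n-k_j$, the $(1,1)$-form $\sum a_j\int_{\mathcal Z_j/B}v(m)\omega^{d_j+1}/(d_j+1)!$ on $B$ is closed. Its metric is $\sum a_j\int_{Z_{b,j}}|\sigma^\perp|^2v(m)dV$, where $\sigma^\perp$ is the normal field associated with $\sigma\in T_bB$. So it is Kähler. The fields $\nabla m^a$ are tangent to $Z_b$, and complex submanifolds are minimal. Therefore
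$$d\mu(\sigma)(\xi)=\sum a_j\int_{Z_{b,j}}g(\nabla h_\xi,\sigma^\perp)\,v(m)\,dV.$$
Thus the equivariant map $\mu$ is a moment map, and $\mu(\cdot)(\xi)$ has gradient $-J\xi$.

## 3. The approximate solution

Let $U$ be a small $H$-invariant coordinate ball about an arbitrary $b_0\in B$. All constructions are made on a slightly larger ball. If $B$ is compact, Lemmas 1 and 2 also apply with $U=B$ and $K$ in place of $H$. Near $Z_{b,j}$ we write $k=k_j$.

### The model

Put $\varrho=|z|^2/2$ on $\mathbb C^k$. Let $\Phi_2(\varrho)=\log\varrho$, and $\Phi_k(\varrho)=\varrho^{2-k}/(2-k)$ for $k\ge3$. Then $\Delta(\frac12\Phi_k)=-\varrho^{1-k}$, so
$$\Delta^2(\tfrac12\Phi_k)=-c_k\delta_0.\tag{3.1}$$

The scalar-flat Burns–Simanca metric [Si] on $\widetilde{\mathbb C}^k=\operatorname{Bl}_0\mathbb C^k$ is $\frac12dd^c(\varrho+\psi(\varrho))$, where $\psi-\log$ is smooth on $[0,\infty)$. Its momentum $f=\varrho(1+\psi')$ solves
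$$\varrho f'=f-(k-1)f^{2-k}+(k-2)f^{1-k}.$$
It follows that $\psi=\Phi_2$ for $k=2$, and that $\psi=\Phi_k+O(\varrho^{1-k})$ at infinity for $k\geq3$, with corresponding bounds on derivatives.

Put $\psi_\sigma(\varrho)=\sigma\psi(\varrho/\sigma)$ for $k\ge3$, and $\psi_\sigma=\sigma\log\varrho$ for $k=2$. The *model metric* with parameter $\sigma>0$ on $\widetilde{\mathbb C}^k\times\mathbb C^{n-k}$ is $\omega_{\rm euc}+\frac12dd^c\psi_\sigma(\varrho)$.

### The construction

Call holomorphic coordinates $(z,y,b)$ on $X\times U$ *adapted* if $\mathcal Z_j=\{z=0\}$. Near $\mathcal Z_j$ choose an $H$-invariant function $\rho$ that in adapted coordinates has the form
$$\rho=\tfrac12\sum A_{il}(z,y,b)z_i\bar z_l,$$
where $A$ is smooth and Hermitian, and $A|_{z=0}$ is the metric of the normal bundle. This form is preserved by coordinate changes, partitions of unity and averaging, so $\rho$ exists.

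Fix a small $\rho_0$. Let $\chi(\rho)$ be a cutoff equal to $1$ for $\rho\le\rho_0$ and supported in the disjoint *tubes* $\{\rho<2\rho_0\}$. Define
$$\varphi^0=\tfrac12\sum_j\chi(\rho)\,\psi_{s_j}(\rho),\qquad \omega^0_b=\omega+dd^c\varphi^0 .$$
The cutoff does not depend on $s$. The form $\omega+dd^c\varphi^0$ extends smoothly to the total blowup $\mathcal Y\to U$, and it lies in $\alpha_s$ on each fibre. Put $r=(\rho+s_j)^{1/2}$ in the $j$th tube and $r=1$ elsewhere.

### Rescaled charts

Given $q\in Y_b$ in a tube, let $p\in Z_b$ have the same $y$-coordinate. Make an affine change of adapted coordinates so that $p$ is the origin and $\omega(p)$ is standard. With $r=r(q)$, put $(z,y)=r(\hat z,\hat y)$ and $\sigma=s_j/r^2\in(0,1]$.

A *rescaled chart* is a ball of fixed small radius about $q$ for the model metric with parameter $\sigma$. Either $\sigma$ is bounded below, or the ball stays a definite distance from $\hat z=0$. Hence these charts have uniformly bounded geometry. Outside the tubes we use ordinary charts.

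Put $\hat\omega=r^{-2}\omega$, $\hat\varphi=r^{-2}\varphi$ and $\hat\xi_a=r^2\xi_a$. In a rescaled chart, Taylor's formula gives
$$\hat\omega=\omega_{\rm euc}+O(r),\quad m=m(p)+O(r),\quad \hat\xi_a=O(r),\quad \hat\varphi^0=\tfrac12\psi_\sigma+\text{const}+O(r\sigma^{k-1}),\tag{3.2}$$
with all derivatives. Here we use that the $\xi_a$ are holomorphic and tangent to $Z_b$, and that $r^{-2}\rho/\varrho(\hat z)=1+O(r)$ smoothly on the blowup. Where $r$ is bounded below, $\varphi^0=O(\tau)$. Hence $\omega_b^0$ is Kähler for small $\rho_0$ and $s$.

Moreover $m_\varphi^a=m^a+d^c\hat\varphi(\hat\xi_a)$, and
$$r^2\operatorname{Scal}_v(\omega_\varphi)=v(m_\varphi)\operatorname{Scal}(\hat\omega_{\hat\varphi})+2\hat\Delta v(m_\varphi)+\sum v_{ab}(m_\varphi)\,\hat g(\hat\xi_a,\hat\xi_b),\tag{3.3}$$
where $\hat g$ and $\hat\Delta$ belong to $\hat\omega_{\hat\varphi}$.

**Lemma 1.** *With all derivatives in rescaled charts,*
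$$\operatorname{Scal}_v(\omega^0_b)-\operatorname{Scal}_v(\omega)=O(\tau r^{1-2k}),\qquad m_{\varphi^0}-m=O(\tau r^{3-2k}),\qquad \frac{dV}{dV_{\varphi^0}}-1=O(\tau r^{2-2k}).$$

*Proof.* The quantity $\sigma^{k-1}$ is comparable to $\tau r^{2-2k}$, so the last two estimates follow from (3.2). For the first we must show that
$$\mathcal S:=r^2\big(\operatorname{Scal}_v(\omega^0_b)-\operatorname{Scal}_v(\omega)\big)=O(r\sigma^{k-1}).$$
If $\sigma$ is bounded below, this follows from (3.2), (3.3) and scalar-flatness of the model.

Otherwise the chart avoids $\hat z=0$, and $\psi_\sigma=O(\sigma^{k-1})$ on it. By (3.3), $\mathcal S=\mathcal S(D,\hat\varphi^0)$ is a smooth function of the jets of $D=(\hat\omega,m,\hat\xi_a)$ and of $d\hat\varphi^0$. It satisfies $\mathcal S(D,0)=0$ for all $D$. It also satisfies $\mathcal S(D_0,\frac12\psi_\sigma)=0$ for $D_0=(\omega_{\rm euc},m(p),0)$. Therefore
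$$\mathcal S(D,\tfrac12\psi_\sigma)=O(|D-D_0|\,\sigma^{k-1})=O(r\sigma^{k-1}).$$
By (3.2), replacing $\frac12\psi_\sigma$ with $\hat\varphi^0$ makes an error of the same size. ∎

Let $\ell_0(m)$ be the orthogonal projection of $\operatorname{Scal}_v(\omega)/w(m)$ to $\bar{\mathfrak t}$.

**Lemma 2.** *The function $\ell_s$ is independent of $b\in U$, and $\ell_s=\ell_0+O(\tau)$. For $\xi\in\mathfrak h$, the function $F_s(\cdot,\xi)$ is locally constant on the zero set of $\xi$ in $U$, and*
$$F_s(b,\xi)=-\int_Xh_\xi\operatorname{Scal}_v(\omega)\,dV+O(\tau).$$

*Proof.* Let $T'$ be the torus generated by $T$ and $\xi$, and restrict $\mathcal Y$ to $U^{T'}$. Let $\mathcal R$ be the curvature form of the relative anticanonical bundle for the metrics $\omega^0_b$. On each fibre it restricts to the Ricci form, and its natural moment map restricts to $\frac12\Delta m'$, where $m'$ is the $T'$-moment map.

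Apply (2.1) to $\Theta=\omega+dd^c\varphi^0+t\mathcal R$ with $l=n$. It shows that $\int_{Y_b}f(m_\Theta)\Theta^n/n!$ is locally constant in $b$. Its value at $t=0$ is $\int f(m')dV$. Its derivative there is $\frac12\int\operatorname{Scal}_f\,dV$, by integration by parts. With (F1) this proves both constancy statements; for $\ell_s$ take $\xi=0$.

The region where $r$ is comparable to $R$ has volume $O(R^{2k})$, so $\int r^{1-2k}dV_{\varphi^0}$ is bounded. By Lemma 1, applied to $T'$, the integrals defining $\ell_s$ and $F_s$ differ by $O(\tau)$ from the corresponding integrals on $X$. ∎

### Dependence on $b$

Let $U$ be a ball. In adapted coordinates, the fields $\partial/\partial b_i$ are lifts to $X\times U$ tangent to $\mathcal Z_j$. Patch them with the trivial lifts by a partition of unity, and average over $T$. The resulting lifts are trivial outside the tubes. Their $z$-components are a smooth complex matrix times $z$.

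Integrating along the radii of $U$ gives $T$-equivariant diffeomorphisms $\Psi_b$ of $X$ of the local form
$$(z,y)\mapsto\big(M(z,y,b)z,\ y'(z,y,b)\big),$$
with $M$ a smooth invertible complex matrix. They lift to diffeomorphisms $Y_{b_0}\to Y_b$.

Centre the rescaled chart of $Y_b$ at $\Psi_b(p)$, keep the scale $r$ fixed, and choose the affine normalisation smoothly in $b$. Up to these normalisations, $\Psi_b$ becomes
$$(\hat z,\hat y)\mapsto\Big(M(r\hat z,r\hat y,b)\hat z,\ \ r^{-1}\big(y'(r\hat z,r\hat y,b)-y'(0,0,b)\big)\Big).$$
This map and its lift are uniformly bounded with all derivatives, including those in $b$. The model metric does not depend on $b$. Hence (3.2) and the proof of Lemma 1 remain valid for all $b$-derivatives after pulling back by $\Psi_b$.

## 4. Linear theory

In §§4–5 assume $\xi_{\rm ext}\in\mathfrak t$, so that $\operatorname{Scal}_v(\omega)=(w\ell_0)(m)$. Near a component of codimension $k$ we use the weight
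$$\beta=4-2k+\tfrac12 .$$

**Lemma 3.** *Let $\Gamma=\sum_j\frac{t_j}{2c_{k_j}}\chi\Phi_{k_j}(\rho)+u$ on $X\setminus Z$, where $|\nabla^lu|\le C\rho^{(\beta-l)/2}$ for $1\le l\le3$. If $L\Gamma=f$ on $X\setminus Z$ with $f$ bounded, then, as distributions on $X$,*
$$L\Gamma=f-\sum t_j\,v(m)\,\delta_{Z_j}.$$

*Proof.* Apply Green's formula outside tubes of radius $\epsilon$. Their boundaries have area $O(\epsilon^{2k-1})$. The boundary terms involving $u$ are $O(\epsilon^{\beta-3+2k-1})=O(\epsilon^{1/2})$. Those with at most two derivatives on $\Phi_k$ are $O(\epsilon)$. In the remaining term we may freeze the coefficients on $Z$, with error $O(\epsilon)$. Its limit is then given by (3.1). ∎

**Lemma 4.** *Let $\sigma\geq0$ and $r=(\varrho+\sigma)^{1/2}$. Consider the model space if $\sigma>0$, and flat $(\mathbb C^k\setminus0)\times\mathbb C^{n-k}$ if $\sigma=0$. If $\mathcal D^*\mathcal Du=0$ and $|du|\le Cr^{\beta-1}$, then $u$ is constant.*

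*Proof.* Interior estimates give $|\nabla^lu|\le C_lr^{\beta-l}$ for all $l\ge1$.

If $\sigma=0$, the proof of Lemma 3 shows that $u$ is biharmonic on $\mathbb C^n$. Its first derivatives are tempered and biharmonic, hence polynomials. They decay as $|z|\to\infty$, so they vanish.

Now let $\sigma>0$. Then $L:=2\mathcal D^*\mathcal D=L_z+2\Delta_z\Delta_y+\Delta_y^2$, where $L_z$ is the corresponding operator on $\widetilde{\mathbb C}^k$. The first two terms are nonnegative. Thus $\langle Lf,f\rangle\ge\|\nabla_y^2f\|^2_{L^2}$ for $f\in W^{4,2}$.

*Step 1: $u$ is independent of $y$.* Let $f=\partial_y^Iu$ with $|I|\ge3$. Then $Lf=0$. Since $2(\beta-3)<-2k$, the function $f$ and its derivatives are square-integrable in $z$, uniformly in $y$. So
$$e(f,R):=\int_{|y|<R}|f|^2\le CR^{2(n-k)}.$$
Let $\chi_R(y)$ be a cutoff between $|y|=R$ and $|y|=2R$, with $R\ge1$. The commutator $[L,\chi_R]$ has order three and coefficients $O(R^{-1})$. Interior estimates on unit balls therefore give
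$$e(\nabla_y^2f,R)\le\langle[L,\chi_R]f,\chi_Rf\rangle\le CR^{-1}e(f,3R).$$
Iterating, $e(\nabla_y^{2l}f,R)\le C_lR^{2(n-k)-l}$. Taking $l$ large and $R\to\infty$ shows that $u$ is a polynomial in $y$.

Since $du$ is bounded in $y$, it is independent of $y$. Thus $\partial_yu$ is constant. It decays in $z$, so it is zero.

*Step 2: decay.* If $k\ge3$, then $\beta<0$, and $u=O(r^\beta)$ after subtracting a constant.

If $k=2$, cut $u$ off to the end to obtain a function $\tilde u$ on $\mathbb R^4$. The metric is Euclidean up to $O(r^{-2})$, so $f:=\Delta_{\rm euc}^2\tilde u=O(r^{-11/2})$. The expression $L_zu=0$ is a divergence, so its flux through large spheres is zero. The Euclidean flux differs from it by $O(r^{-3/2})$. Hence $\int f=0$.

The convolution of $f$ with the logarithmic fundamental solution is therefore $O(r^{-1})$. It differs from $\tilde u$ by a biharmonic function of growth $O(r^{1/2})$, which must be constant. So we may assume $u=O(r^{-1})$.

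*Step 3.* In both cases the decay, with interior estimates, justifies integration by parts on $\widetilde{\mathbb C}^k$. This gives $\mathcal Du=0$. Then $\nabla u$ is a holomorphic vector field on $\mathbb C^k\setminus0$ that decays at infinity. It vanishes by the theorems of Hartogs and Liouville. ∎

Fix a nonzero smooth $H$-invariant function $\theta\ge0$ on $X$, supported outside the tubes for all $b\in U$. Taking suprema over charts, define
$$\|u\|=\sup r^{-\beta}\|du\|_{C^{3,1/2}},\qquad \|f\|'=\sup r^{4-\beta}\|f\|_{C^{0,1/2}} .$$
Let $\mathcal C$ be the space of $T$-invariant $C^{4,1/2}$ functions on $Y_b$ with $\int\theta uh\,dV=0$ for all $h\in\bar{\mathfrak k}$. The constraint for $h=1$ makes $\|\cdot\|$ a norm, which controls $u$ uniformly on compact subsets of $X\setminus Z_b$. Let $\mathcal C'$ be the space of $T$-invariant $C^{0,1/2}$ functions, with norm $\|\cdot\|'$. Put
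$$\mathcal P(\varphi)=\operatorname{Scal}_v(\omega_\varphi)-(w\ell_s)(m_\varphi).$$

**Proposition 5.** *For small $s$ and $b\in U$, the operator*
$$\mathcal L:\mathcal C\times\bar{\mathfrak k}\to\mathcal C',\qquad \mathcal L(u,h)=D\mathcal P_{\varphi^0}(u)-\theta h,$$
*is invertible, with uniformly bounded inverse.*

*Proof.* The elliptic operator $D\mathcal P_{\varphi^0}$ has the same principal symbol as a self-adjoint one. So $\mathcal L$ has index zero, and a uniform lower bound suffices.

If there is none, take $s_i\to0$, $b_i\to b$ and $(u_i,h_i)$ with $\|u_i\|+|h_i|=1$ and $\mathcal L(u_i,h_i)\to0$. A subsequence converges locally in $C^4$ on $X\setminus Z_b$ to a solution of $Lu=-\theta h$. By Lemma 3 this equation holds on $X$. Pairing with $h$ gives $\int\theta h^2dV=0$. A Killing potential that vanishes on an open set is zero, so $h=0$. Then $u\in\bar{\mathfrak k}$, and the constraint gives $u=0$.

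The operator $D\mathcal P_{\varphi^0}$ annihilates constants. Schauder estimates in each chart, applied to $u_i$ minus its value at the centre, give
$$\|u_i\|\le C\big(\|D\mathcal P_{\varphi^0}u_i\|'+\sup r^{1-\beta}|du_i|\big).$$
Hence there are points $q_i$ at which $r^{1-\beta}|du_i|\ge c>0$. Since $u=0$, we have $r_i:=r(q_i)\to0$.

Pass to a subsequence along which $q_i$ lies in a fixed tube and $\sigma_i$ converges. Rescale about $q_i$. By (3.2) and (3.3), a subsequence of $r_i^{-\beta}(u_i-u_i(q_i))$ converges locally to a nonconstant function satisfying the hypotheses of Lemma 4. This is a contradiction. ∎

## 5. Reduction to finite dimensions

**Proposition 6.** *For small $s$ there are smooth $H$-equivariant maps $\lambda_s:U\to(\mathfrak k/\mathfrak t)^*$ with these properties.*

- **(a)** *If $\lambda_s(b)=0$, then $\alpha_s$ on $Y_b$ contains a $(v,w)$-extremal metric.*
- **(b)** *If $\xi\in\mathfrak h$ fixes $b$, then $\lambda_s(b)(\xi)=\tau^{-1}F_s(b,\xi)$.*
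- **(c)** *As $s\to0$, $\lambda_s\to\mu$ in $C^\infty_{\rm loc}(U)$.*

*Proof.* We solve
$$\mathcal F(b,u,h):=\tau^{-1}\mathcal P(\varphi^0+\tau u)-\theta h=0.\tag{5.1}$$
By Lemmas 1 and 2, $\mathcal F(b,0,0)=O(r^{1-2k})$, which is bounded in $\mathcal C'$. In a rescaled chart, the derivatives of the perturbation $r^{-2}\tau u$ have size at most
$$\tau r^{\beta-2}\|u\|\le C\kappa\|u\|,\qquad\kappa:=\max_js_j^{1/4}\to0 .$$
So on any fixed ball of $\mathcal C$ the perturbed form is Kähler for small $s$. By (3.3), the second derivative of $\mathcal F$ in $u$ is $O(\kappa)$ on that ball.

Proposition 5 and the contraction principle give a uniformly bounded solution $(u_{s,b},h_{s,b})$. It is unique in any sufficiently large fixed ball once $s$ is small, so it is $H$-equivariant. It is smooth by elliptic regularity.

After pulling back by $\Psi_b$, all derivatives of $\mathcal F$ in $(b,u,h)$ are uniformly bounded on bounded sets, by the end of §3. By the implicit function theorem, all $b$-derivatives of the solution are uniformly bounded.

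Write $\varphi=\varphi^0+\tau u_{s,b}$. For $h\in\bar{\mathfrak k}$ define
$$\lambda_s(b)(h)=-\int\theta\,h_{s,b}\,\big(h+d\varphi(\nabla h)\big)\,dV_\varphi .$$
If $J\nabla h\in\mathfrak h$ fixes $b$, then $h+d\varphi(\nabla h)$ is its $\omega_\varphi$-potential. So (5.1) gives (b). It also shows that $\lambda_s(b)$ vanishes on $\bar{\mathfrak t}$, and hence descends to $\mathfrak k/\mathfrak t$.

On the support of $\theta$ we have $\varphi=O(\tau)$ in $C^4$. Therefore
$$-\lambda_s(b)(h_{s,b})=\int\theta h_{s,b}^2\,dV+O(\tau)|h_{s,b}|^2\ge c|h_{s,b}|^2 .$$
Thus $\lambda_s(b)=0$ forces $h_{s,b}=0$, which proves (a).

All derivatives of $\lambda_s$ are uniformly bounded, so for (c) it suffices to prove pointwise convergence. Along a subsequence, $h_{s,b}\to h_\infty$ and $(\ell_s-\ell_0)/\tau\to\ell'$, and $\varphi/\tau$ converges locally in $C^4$ on $X\setminus Z_b$. The limit $\Gamma$ has the form in Lemma 3 with $t_j=a_j$. Passing to the limit in (5.1) and applying that lemma gives
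$$L\Gamma=-(w\ell')(m)-\theta h_\infty-\sum a_jv(m)\delta_{Z_{b,j}}.$$
Pair this with $h_\xi$, which lies in $\ker L$ and is orthogonal to $\bar{\mathfrak t}$. We obtain $-\int\theta h_\infty h_\xi\,dV=\mu(b)(\xi)$. So every subsequential limit of $\lambda_s(b)$ is $\mu(b)$. ∎

## 6. A Hilbert–Mumford criterion for perturbed moment maps

In this section $H$ is any compact connected group acting unitarily on a finite-dimensional space $V$. For $\xi\in\mathfrak h$, let $A_\xi=-J\xi$ be the associated Hermitian operator. Put $\nu(x)(\xi)=\frac12\langle A_\xi x,x\rangle$.

For an invariant $c\in\mathfrak h^*$, call $x$ *$c$-stable* if $c(\xi)>0$ for every $\xi\ne0$ such that $e^{tA_\xi}x$ converges as $t\to+\infty$. This is King's condition [Ki].

**Proposition 7.** *There is $\epsilon=\epsilon(H,V)>0$ with the following property. Let $\Lambda=c+\nu+e$ be an equivariant $C^2$ map from $\{|x|<R\}$ to $\mathfrak h^*$, with $c=\Lambda(0)$. Suppose that $|D^2e|\le\epsilon$, and that $e(y)(\xi)=0$ whenever $A_\xi y=0$. If $x$ is $c$-stable and $|x|^2+|c|\le\epsilon R^2$, then $\Lambda$ vanishes at a point of $H^{\mathbb C}x$.*

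No lower bound on $|c|$ is required. So $c$ may be much smaller than the error $e$.

*Proof.* **Step 1.** We claim that, for small $\epsilon$ and all $y,\xi$,
$$|e(y)(\xi)|\le\tfrac14\langle|A_\xi|y,y\rangle.\tag{6.1}$$
By equivariance we may assume that $\xi$ lies in the Lie algebra $\mathfrak a$ of a fixed maximal torus. The map $\bar e=e|_{\mathfrak a}$ is invariant under that torus.

Decompose $y=\sum y_\alpha$ into weight vectors, and put $W_0=\{0\}\subset\mathfrak a^*$. Inductively choose a weight $\alpha_i\notin W_{i-1}$ with $|y_{\alpha_i}|$ maximal, and put $W_i=W_{i-1}+\mathbb R\alpha_i$. Stop when $W_i$ contains all weights. Let $y^i=\sum_{\alpha\in W_i}y_\alpha$.

The annihilator $W_i^\perp$ fixes $y^i$, so $\bar e(y^i)\in W_i$ by hypothesis. In particular $\bar e(y^0)=0$.

The derivative of $\bar e$ at $y^{i-1}$ is invariant under the subtorus with Lie algebra $W_{i-1}^\perp$. It therefore vanishes on every weight space with $\alpha\notin W_{i-1}$. By Taylor's formula and the choice of $\alpha_i$,
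$$|\bar e(y^i)-\bar e(y^{i-1})|\le C\epsilon|y_{\alpha_i}|^2.$$
This difference lies in the span of $\alpha_1,\dots,\alpha_i$. Its value on $\xi$ is thus bounded by
$$C\epsilon|y_{\alpha_i}|^2\sum_{l\le i}|\alpha_l(\xi)|\le C\epsilon\sum_{l\le i}|\alpha_l(\xi)|\,|y_{\alpha_l}|^2\le C\epsilon\langle|A_\xi|y,y\rangle .$$
There are finitely many possible sequences $(\alpha_i)$, so $C$ depends only on $(H,V)$. Summing over $i$ proves (6.1).

**Step 2.** The map $\gamma_0\exp(-J\xi)\mapsto c(\xi)$, for $\gamma_0\in H$, is a homomorphism $\tilde c:H^{\mathbb C}\to\mathbb R$. Consider the left $H$-invariant function
$$\gamma\mapsto\tfrac14|\gamma x|^2+\tilde c(\gamma).$$
It is convex along each ray $\exp(-tJ\xi)$, and it tends to $+\infty$ along each such ray by $c$-stability. By compactness of the sphere of directions it is proper. A minimum gives a point $x_*\in H^{\mathbb C}x$ with $\nu(x_*)=-c$.

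We have $A_\xi x_*\ne0$ for $\xi\neq0$. Otherwise $c(\xi)=0$, and the function would be constant along an unbounded curve.

Let $Q_i$ be homogeneous generators, of degrees $n_i>0$, of the ring of invariant polynomials. If all $Q_i(y)$ vanish, then $0\in\overline{H^{\mathbb C}y}$. If $\nu(y)=0$, then $y$ has minimal norm in its orbit. So both conditions hold only for $y=0$. By homogeneity, $|y|^2\le C(|\nu(y)|+\sum|Q_i(y)|^{2/n_i})$. Hence
$$|x_*|^2\le C(|c|+|x|^2)\le C\epsilon R^2.\tag{6.2}$$

**Step 3.** Put $y(\xi)=e^{A_\xi}x_*$. Decompose $x_*=\sum x_i$ into eigenvectors of $A_\xi$ with distinct eigenvalues $t_i$. If $|y(\xi)|<R$, then $c=-\nu(x_*)$ and (6.1) give
$$\Lambda(y(\xi))(\xi)\ge\sum_i\Big(\tfrac{t_i}2(e^{2t_i}-1)-\tfrac{|t_i|}4e^{2t_i}\Big)|x_i|^2 .$$
The bracket is at least $e^{2t_i}+|t_i|/4-C_0$ for an absolute constant $C_0$. Thus
$$\Lambda(y(\xi))(\xi)\ge f(\xi)-C_0|x_*|^2,\qquad f(\xi):=|y(\xi)|^2+\tfrac14\langle|A_\xi|x_*,x_*\rangle .$$

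The open set $\Omega=\{f<R^2/4\}$ is bounded, because $A_\xi x_*\neq0$ for $\xi\ne0$. For small $\epsilon$, (6.2) shows that $0\in\Omega$ and that $\Lambda(y(\xi))(\xi)>0$ on $\partial\Omega$. Identifying $\mathfrak h^*$ with $\mathfrak h$, the map $\xi\mapsto\Lambda(y(\xi))$ is then homotopic to the identity without zeros on $\partial\Omega$. It has degree one, so it has a zero. ∎

## 7. Proofs of the theorems

We first prove necessity.

**Lemma 8.** *Let $U$ be as in §3 and let $s$ be small. Suppose that $T$ is maximal for $Z_b$ and that $\alpha_s$ on $Y_b$ contains a $(v,w)$-extremal metric. Let $\xi\in\mathfrak h\setminus\mathfrak t$, or $\xi\in\mathfrak k\setminus\mathfrak t$ when $U=B$. If $b_t=\exp(-tJ\xi)b$ stays in $U$ for $t\geq0$ and converges to $b_\infty\in U$, then $F_s(b_\infty,\xi)>0$.*

*Proof.* Connected groups of automorphisms of $Y_b$ descend to $X$ and preserve $Z_b$. So $T$ is maximal in $\operatorname{Aut}_{\rm red}(Y_b)$. By (F3) we may take the extremal metric to be $T$-invariant, and then (F4) applies.

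Put $\omega_t=\exp(-tJ\xi)^*\omega^0_{b_t}$. Let $h$ be a potential of $\xi$ on $X$, and let $\mathcal V$ be the field $-J\xi$ on $\mathcal Y$. It is holomorphic and tangent to the exceptional divisor, so $\mathcal V\varphi^0$ is smooth. We have
$$\frac{d}{dt}\mathcal M(\omega_t)=-\int_{Y_{b_t}}(h+\mathcal V\varphi^0)\big(\operatorname{Scal}_v(\omega^0_{b_t})-(w\ell_s)(m_{\varphi^0})\big)dV_{\varphi^0}\ \longrightarrow\ F_s(b_\infty,\xi).$$
By (F4), it suffices to show that $\mathbf I(\gamma^*\omega^0_{b_t})\ge c't-C$ for some $c'>0$, uniformly over $\gamma=\exp(-J(t\xi+\eta))$ with $\eta\in\mathfrak t$.

Choose $c>0$ with $\omega^0_{b_t}\ge c\,\omega$ for all $t$. Write $\gamma^*\omega=\omega+dd^cu$ and $\gamma^*\omega^0_{b_t}=\omega^0_b+dd^cf$. Both $cu$ and $f-cu$ are $\omega_b^0$-plurisubharmonic. Normalise them to have supremum zero. Then $f\le cu\le0$, and $\int f(\omega_b^0)^n\ge-C$ by compactness of normalised quasi-plurisubharmonic functions. Hence
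$$\mathbf I(\gamma^*\omega^0_{b_t})\ge-C+c^{n+1}\int_X(-u)\,\gamma^*\omega^n\ge-C+c^{n+1}\,\mathbf I_X(\gamma^*\omega).$$

The function $\xi'\mapsto\mathbf J_X(\exp(-J\xi')^*\omega)$ on $\mathfrak k$ is convex along rays, since there the potentials are convex in time and the Monge–Ampère energy is affine. It is nonnegative and vanishes only at $0$. So it grows at least linearly in $|\xi'|$. Finally, $|t\xi+\eta|\ge t\operatorname{dist}(\xi,\mathfrak t)$, which gives the required bound. ∎

### Proof of Theorem B

Assume (1) and maximality, and let $\xi$ be as in (2). The convergent trajectory $e^{tA_\xi}x$ has nonincreasing norm, and $\iota$ carries it to a trajectory in $U$. The segment from its limit $x_\infty$ to $0$ is fixed by $\xi$. Lemmas 2 and 8 give
$$F_s(b_0,\xi)=F_s(\iota(x_\infty),\xi)>0.$$

For the converse, choose an $H$-invariant splitting $\mathfrak k=\mathfrak h\oplus\mathfrak q$. Put $b(\eta,x)=\exp(-J\eta)\iota(x)$ for $\eta\in\mathfrak q$. At the origin, the $\eta$-derivative of $\mu(b(\eta,x))|_{\mathfrak q}$ is the positive definite form $\langle\eta\cdot b_0,\eta'\cdot b_0\rangle$. Its $x$-derivative is zero, by the definition of $V$.

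By Proposition 6(c) and the implicit function theorem, the equation
$$\lambda_s(b(\eta,x))|_{\mathfrak q}=0$$
has a unique small solution $\eta_s(x)$, for small $s$ and $x$ in a fixed ball. This solution is equivariant. It converges smoothly to the solution $\eta_0$ of the corresponding equation for $\mu$, and $\eta_0(x)=O(|x|^2)$. Define
$$\Lambda_s(x)=\lambda_s\big(b(\eta_s(x),x)\big)\big|_{\mathfrak h}\in(\mathfrak h/\mathfrak t)^*,$$
and define $\Lambda_0$ in the same way from $\mu$.

If $\xi\in\mathfrak h$ fixes $x$, then it commutes with $\eta_s(x)$ by equivariance. So it fixes the path $b(t\eta_s(x),tx)$, $0\le t\le1$. Proposition 6(b) and Lemma 2 give the exact identity
$$\Lambda_s(x)(\xi)=\tau^{-1}F_s(b_0,\xi)=\Lambda_s(0)(\xi).\tag{7.1}$$

For $\xi\in\mathfrak h$, the function $\mu(\cdot)(\xi)$ vanishes at $b_0$ and has a critical point there, with Hessian $A_\xi$. Hence $\Lambda_0=\nu+O(|x|^3)$.

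Take $\epsilon$ from Proposition 7 for $(H/T,V)$. Fix $R$ so that $|D^2(\Lambda_0-\nu)|\le\epsilon/2$ on the ball of radius $R$. For small $s$ we then have
$$|D^2(\Lambda_s-\nu)|\le\epsilon,\qquad|\Lambda_s(0)|\le\epsilon R^2/2.$$
By (7.1), Proposition 7 applies to $\Lambda_s$, and condition (2) says exactly that $x$ is $\Lambda_s(0)$-stable.

If $|x|^2\le\epsilon R^2/2$ and (2) holds, we obtain a zero $x'=\gamma_0e^{A_\xi}x$ of $\Lambda_s$, with $\gamma_0\in H$. By convexity of $t\mapsto|e^{tA_\xi}x|^2$, the path $e^{tA_\xi}x$ stays in the ball for $0\le t\le1$. So $\iota(x')\in G\iota(x)$. Thus $\lambda_s$ vanishes at the point $b(\eta_s(x'),x')$ of $G\iota(x)$, and Proposition 6(a) gives (1). ∎

### Proof of Theorem A

Let $T\supset T_0$ be a maximal torus of the stabiliser of $Z$ in $K_0$. The fields $\xi_{\rm ext}$ and $J\nabla h_Z$ are $T$-invariant and tangent to $Z$, so they lie in $\mathfrak t$.

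Let $B$ be the $G$-orbit of $b_0=Z$. Since $h_Z\in\bar{\mathfrak t}$, we have $\mu(b_0)=0$. By the choice of $T$ we have $\mathfrak h=\mathfrak t$. So condition (2) of Theorem B is vacuous, and (1) holds for $x=0$. ∎

### Proof of Theorem C

Existence implies (1.1), by Lemma 8 with $U=B$. For the converse there are three cases.

*Case 1: $\xi_{\rm ext}\notin\mathfrak t$.* For $\xi=\xi_{\rm ext}$, Lemma 2 gives $F_s(b_\xi,\xi)\to-\int h_\xi^2w(m)dV<0$. So (1.1) fails for small $s$.

*Case 2: $\xi_{\rm ext}\in\mathfrak t$, and $\overline{Gb}$ contains no zero of $\mu$.* Take $\xi$ from (F5). Proposition 6, applied about $b_\xi$, gives $\tau^{-1}F_s(b_\xi,\xi)\to\mu(b_\xi)(\xi)<0$. Again (1.1) fails for small $s$.

*Case 3: $\xi_{\rm ext}\in\mathfrak t$, and $\overline{Gb}$ contains a zero $b_0$ of $\mu$.* Write $b=\gamma\iota(x)$, with $x$ small enough for Theorem B. We show that (1.1) implies condition (2). Let $\xi\in\mathfrak h\setminus\mathfrak t$ with $e^{tA_\xi}x\to x_\infty$.

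The group $G$ is the product of $K$ and the parabolic subgroup attached to $\xi$. So $\gamma=\gamma_0p$, where $\gamma_0\in K$ and $\exp(-tJ\xi)\,p\exp(tJ\xi)$ converges to an element $p_0$ centralising $\xi$. For $\xi'=\operatorname{Ad}_{\gamma_0}\xi\notin\mathfrak t$ we obtain $b_{\xi'}=\gamma_0p_0\iota(x_\infty)$. Therefore
$$F_s(b_0,\xi)=F_s(\iota(x_\infty),\xi)=F_s(b_{\xi'},\xi')>0 .$$
Theorem B now gives the metric. ∎

## 8. Examples

**Codimension two.** Take $v=w=1$. A connected Chow-polystable submanifold $Z\subset\mathbb P^n$ has a balanced translate [Zh], for which $h_Z$ is constant. If $\operatorname{codim}Z\ge2$, Theorem A shows that $\operatorname{Bl}_Z\mathbb P^n$ is extremal in $\alpha_s$ for small $s$. The metric has constant scalar curvature if $Z$ has finite stabiliser.

For instance, every smooth curve of genus $2$ and degree $5$ in $\mathbb P^3$ is Chow stable [Mu]. Its blowup therefore carries constant scalar curvature Kähler metrics. These centres are covered neither by [SS] nor by [BJT].

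**A wall that depends on the weight.** Let $X=\mathbb P^2\times\mathbb P^1$ carry a product of Fubini–Study metrics. Let $T=T_0$ be the standard torus of $\mathbb P^2$, with fixed points $e_1,e_2,e_3$. For any $v>0$, the function $\operatorname{Scal}_v(\omega)$ has the form $w(m)$, and $w>0$ if the factor $\mathbb P^1$ is small enough. Then $\omega$ is $(v,w)$-extremal.

The centres $\{(e_j,q_j)\}_{j=1}^3$ form the compact family $B=(\mathbb P^1)^3$. Viewing the $q_j$ as unit vectors in $\mathbb R^3$, we have
$$\mu=\sum M_jq_j,\qquad M_j=a_j\,v(m(e_j)).$$
Suppose that the $q_j$ are distinct, so that $T$ is maximal for the centre, and that $M_3$ is the largest of the $M_j$. Let $\xi$ generate the rotation whose potential has its minimum at $q_3$. Then $b_\xi=(-q_3,-q_3,q_3)$. For small $s$ we obtain the following.

- If $M_3<M_1+M_2$, a translate of the centre is balanced, so a $(v,w)$-extremal metric exists.
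- If $M_3>M_1+M_2$, then $\mu(b_\xi)(\xi)<0$, so none exists.
- If $M_3=M_1+M_2$, then $b_\xi$ is a zero of $\mu$ and $\dim_{\mathbb C} V=1$. By Theorem B, a metric exists exactly when $F_s(b_\xi,\xi)>0$.

In particular, the factor $v(m)$ in the balancing condition cannot be omitted, although it is irrelevant for one point. It must be inserted in the several-point statement [Ha, Theorem 1.2], which appears without proof and without this factor in the arXiv version.
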